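\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\Q}{\mathsf{Q}}

\begin{document}

\title{Sharp bounds on ray instability in weakly range-dependent sound channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds are proved on the instability of rays in a sound channel subject to a smooth perturbation of size $\e$ with arbitrary range dependence. No randomness, periodicity or decay of correlations is assumed. Let $I$ be the ray action, $\omega(I)$ the spatial ray frequency, and $\alpha=(I/\omega)\dd\omega/\dd I$ the stability parameter of Beron-Vera and Brown. The largest mean Lyapunov exponent that such a perturbation can produce is shown to be of order $(\e\int|\alpha\omega|^{1/2}\dd I)^{2/3}$. The upper and lower bounds differ by an absolute constant if $\omega$ is monotone, and by a further factor $n^{1/3}$ if it has $n$ monotone branches. In every environment the fraction of trapped rays with exponent above $\lambda$ falls off at least as fast as $\e^2/\lambda^3$. The two-thirds law known for white noise is shown to hold, as an upper bound, for any single perturbation that has a power spectrum. Smooth sound speed fields are constructed in which permanently trapped rays attain the order $\e^{2/3}$.
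\end{abstract}

\maketitle

\section{Introduction}

In the Slice89 and AET transmissions \cite{Duda92,Worcester99}, steep arrivals could be resolved and identified at megameter ranges, whereas near-axial arrivals could not. This prompted studies of how the environment affects ray stability \cite{DudaBowlin,Simmen,Smirnov}. From simulations and a heuristic argument, Beron-Vera and Brown \cite{BVB} concluded that instability grows with the magnitude of
\begin{equation}
\alpha(I)=\frac{I}{\omega}\frac{\dd\omega}{\dd I},
\end{equation}
a property of the background profile alone.

Quantitative theory is available for two kinds of perturbation. If the perturbation has finitely many frequencies, KAM theory applies \cite{Brown98} and helps to explain the robustness of tori on which $\alpha$ vanishes \cite{Rypina}. Its smallness conditions depend on the number and the arithmetic of the frequencies. If the perturbation is random, statistical methods apply \cite{Wolfson,VMP}. For white noise of amplitude $\e$ the Lyapunov exponent is asymptotically a constant times an average of $(\e^2\omega'^2V)^{1/3}$, where $V$ measures the noise felt on a torus. This was proved for classes of oscillators by Baxendale and Goukasian \cite{BG} and by Baxendale \cite{Bax26}, following Pinsky and Wihstutz \cite{PW}, and was derived on physical grounds by Lam and Kurchan \cite{LK}. Two-sided bounds for a noisy Kolmogorov flow appear in Ref.~\cite{LLZ}. These results rely on the independence of the noise increments. For one given environment with arbitrary range dependence, the best general estimate known to us is the elementary bound of order $\e^{1/2}$.

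Here we determine how unstable the rays of a given channel can be made. If $\bar\nu$ is the Lyapunov exponent integrated over trapped rays, then for small $\e$
\begin{equation}
\sup\bar\nu\;\asymp\;\Big(\e\int|\alpha\omega|^{1/2}\,\dd I\Big)^{2/3},
\label{main}
\end{equation}
the supremum being over all perturbations of the ray Hamiltonian of size $\e$. The upper bound is deterministic and holds out to infinite range. Only ray paths are considered, not travel times.

Section~\ref{back} fixes the setting and Sec.~\ref{results} states the results. The upper bounds are proved in Sec.~\ref{upper}. Environments that attain them are constructed in Sec.~\ref{lower}. Section~\ref{disc} discusses the relation to earlier work and the limits of the results. An estimate on random pulses is left to the appendix.

\section{Theoretical background}\label{back}

\subsection{One-way ray equations}

With $z$ the upward coordinate, $r$ the range, $p$ the vertical slowness and $c(z,r)$ the sound speed, rays obey
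\[
\frac{\dd p}{\dd r}=-\frac{\partial h}{\partial z},\qquad
\frac{\dd z}{\dd r}=\frac{\partial h}{\partial p},\qquad
h=-\sqrt{c^{-2}-p^2}.
\]
The background speed $c_0(z)$ is smooth, and its only critical point is a nondegenerate minimum. We consider refracted rays up to some maximal action. Both the action $I$ and the Hamiltonian are divided by that value, so that $0\le I\le1$. The angle $\vt$ can be chosen so that $x=\sqrt{2I}(\cos\vt,\sin\vt)$ is a smooth coordinate on this disc, axis included, and the background Hamiltonian is a smooth function $H(I)$ \cite{Vey,Eliasson}. Writing $h=H(I)+g(x,r)$ and $\omega=H'$,
\begin{equation}
\frac{\dd I}{\dd r}=-\frac{\partial g}{\partial\vt},\qquad
\frac{\dd\vt}{\dd r}=\omega(I)+\frac{\partial g}{\partial I}.
\label{ray}
\end{equation}
We say that $g$ has \emph{size at most} $\e$ if its $x$-derivatives of orders $0$ to $5$ are continuous and bounded by $\e$ on the disc for all $r\ge0$. Any such $g$ is admitted, whether or not it comes from a sound speed perturbation.

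The background enters through
\[
s(I)=|\alpha\omega|=I|\omega'|,\qquad
L=\max_{[0,1]}\Big|\frac{\dd(\alpha\omega)}{\dd I}\Big|,\qquad
\Lambda=\int_0^1|\alpha\omega|^{1/2}\dd I .
\]
Note that $s$ is $L$-Lipschitz and $s\le LI$. We assume that $\omega'$ has finitely many zeros or vanishes identically, as is the case for analytic profiles. The number of intervals on which $\omega$ is monotone is denoted by $n$.

\subsection{Stability exponents}

Let $\Q(r)=\partial x(r)/\partial x(0)$ be the stability matrix, and put
\[
\nu_R=R^{-1}\ln\|\Q(R)\|\ge0,\qquad \nu_\infty=\liminf_{R\to\infty}\nu_R .
\]
Thus $\nu_\infty$ is the Lyapunov exponent whenever the limit exists. The flow preserves the normalized area $\dd\mu=\dd I\,\dd\vt/2\pi$.

For a closed interval $\mathcal J\subset[0,1]$, let $\mathcal T_R(\mathcal J)$ be the set of initial conditions whose action stays in $\mathcal J$ up to range $R\le\infty$. The \emph{mean exponent} is
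\[
\bar\nu_R(\mathcal J)=\int_{\mathcal T_R(\mathcal J)}\nu_R\,\dd\mu .
\]
When $\mathcal J=[0,1]$ we omit it and call the rays \emph{trapped}. A function $R=R(\e)\in(0,\infty]$ is a \emph{long range} if $\e^{2/3}R/\ln(1/\e)\to\infty$ as $\e\to0$. The choice $R=\infty$ is allowed.

Throughout, $C$ denotes an absolute constant that may change from line to line. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on the channel and on auxiliary objects held fixed.

\subsection{Spectrum of the perturbation}

In terms of $\rho=\sqrt I$, Eqs.~(\ref{ray}) read
\begin{equation}
\frac{\dd\rho}{\dd r}=f,\qquad \frac{\dd\vt}{\dd r}=\omega+\gamma,
\label{polar}
\end{equation}
where
\begin{equation}
f=\frac{g_{x_1}\sin\vt-g_{x_2}\cos\vt}{\sqrt2},\qquad
\gamma=\frac{g_{x_1}\cos\vt+g_{x_2}\sin\vt}{\sqrt2\,\rho}.
\label{fgamma}
\end{equation}
Since $f=-g_\vt/2\rho$ has zero mean in $\vt$, we can write $f=\sum_{m\ne0}f_m(\rho,r)\mathrm e^{\mathrm im\vt}$. For a range interval $D$ define
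\begin{equation}
E_D(\Omega)=\sum_{m\neq0}m^6\Big\|\int_Df_m(\cdot,r)\,\mathrm e^{\mathrm im\Omega r}\dd r\Big\|^2,
\label{E}
\end{equation}
where $\|u\|^2=\int_0^1(|u|^2+|u_\rho|^2)\dd\rho$. The \emph{periodogram} $S_R=E_{[0,R]}/R$ measures the power that resonates with rays of frequency $\Omega$.

We say that $g$ \emph{has a spectrum} $\sigma$ if $\int\phi S_R\,\dd\Omega\to\int\phi\,\dd\sigma$ as $R\to\infty$ for all $\phi\in C_c^\infty$. Finite Fourier sums in $r$ are examples. So is almost every realization of a stationary random field of bounded size, by the ergodic theorem.

\section{Bounds on ray instability}\label{results}

The first result requires no smallness condition.

\begin{theorem}\label{tail}
Let $g$ have size at most $\e$. If $\lambda\ge\e$ and $\lambda^{-1}\ln(3+L/\lambda)\le R\le\infty$, then
\begin{equation}
\mu\{x\in\mathcal T_R:\ \nu_R>C\lambda\}\le C\,\frac{nL\e^2}{\lambda^3}.
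\label{taileq}
\end{equation}
In particular, $\bar\nu_\infty\le C[\e+(nL\e^2)^{1/3}]$.
\end{theorem}

If $\alpha\equiv0$, as for the cosh profile of Ref.~\cite{BVB}, then $L=0$ and the exponents are at most $C\e$. In the remaining results we assume $\alpha\not\equiv0$. The next one shows how $\alpha$ limits the instability of each band of rays in a given environment.

\begin{theorem}\label{spec}
Let $g=\e\hat g$, where $\hat g$ is fixed, has size at most $1$, and has a spectrum $\sigma$. Let $S$ be the density of the absolutely continuous part of $\sigma$. For every interval $\mathcal J$ and every long range $R$,
\begin{equation}
\limsup_{\e\to0}\e^{-2/3}\bar\nu_R(\mathcal J)\le
C\int_{\mathcal J}|\alpha\omega|^{2/3}\Big[\frac{S(\omega(I))}{I}\Big]^{1/3}\dd I .
\label{speceq}
\end{equation}
\end{theorem}

The right side has the form of the white-noise law, although nothing is assumed about the phases of the perturbation. A singular spectrum makes no contribution at this order.

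The main result is the precise form of Eq.~(\ref{main}).

\begin{theorem}\label{worst}
Let $M_R(\e)$ be the supremum of $\bar\nu_R$ over all $g$ of size at most $\e$. For every long range $R$,
\[
C^{-1}\Lambda^{2/3}\le\liminf_{\e\to0}\frac{M_R(\e)}{\e^{2/3}}
\le\limsup_{\e\to0}\frac{M_R(\e)}{\e^{2/3}}\le C\,n^{1/3}\Lambda^{2/3}.
\]
\end{theorem}

Finally, the power $2/3$ cannot be improved by admitting only perturbations of the sound speed.

\begin{theorem}\label{phys}
There is a constant $K>0$, depending on the channel, with the following property. For each small $\e$ there is a smooth sound speed $c(z,r)$ whose $g$ has size at most $\e$, and for which a set of rays of measure at least $1/K$ is trapped forever and satisfies
\[
\lim_{R\to\infty}\nu_R\ge\e^{2/3}/K .
\]
\end{theorem}

\section{Shear-induced ray instability}\label{upper}

Shear has two opposing effects. It amplifies differences of action created by the perturbation. It also gives different rays different frequencies, so that they must share the power of the perturbation. The proof balances these effects. The gain from averaging over frequencies is familiar from kinetic theory \cite{GLPS} and from Schr\"odinger operators with square-integrable potentials \cite{DK}. Integrating a force along trajectories before estimating it is also central to Ref.~\cite{CJ}. Our task is to keep this gain at arbitrarily long range, where rays do not stay near their initial tori.

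Replacing $\e$ by an absolute multiple of itself changes only the constants. By Eq.~(\ref{fgamma}) we may therefore assume in this section that
\begin{equation}
|\partial_\rho^i\partial_\vt^jf|\le\e\quad(i+j\le4),\qquad
|\gamma|+|\gamma_\vt|+\rho|\gamma_\rho|\le\e/\rho .
\label{bounds}
\end{equation}

\subsection{Stretching across one block}

A \emph{block} is an interval $B=[r_0,r_0+\tau]$ with $\e\tau\le1$. For an action $I_0=\rho_0^2$, with $\omega_0=\omega(I_0)$, define
\[
G(y,r)=\int_{r_0}^rf(\rho_0,y+\omega_0r',r')\,\dd r',\qquad
a(r)=\max_{0\le j\le2}\max_y|\partial_y^jG(y,r)|,
\]
and
\begin{equation}
A^2=\frac1\tau\int_Ba^2\dd r+a(r_0+\tau)^2,\qquad
k=1+\tau s(I_0)+2L\e\tau^2(\rho_0+\e\tau).
\label{Ak}
\end{equation}
Both $A$ and $k$ depend on the ray only through $I_0$, and $A\le\sqrt2\,\e\tau$. A ray that enters $B$ at radius $\rho_0$ satisfies $|\rho-\rho_0|\le\e\tau$ in $B$. At all such radii $\tau|s(I)-s(I_0)|$ is at most the last term of $k$, so $\tau s(I)\le k$.

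Call $B$ \emph{quiet at} $I_0$ if either
\[
\text{(a)}\quad\rho_0\ge2\e\tau\ \text{ and }\ kA\le7\rho_0,
\qquad\text{or}\qquad
\text{(b)}\quad\rho_0<2\e\tau\ \text{ and }\ L\e^2\tau^3\le1 .
\]
Otherwise call it \emph{loud}. Tangent vectors are measured by
\[
|v|_k=\rho|\delta\vt|+k|\delta\rho| .
\]
For $k=1$ this is equivalent to the Euclidean norm. We discard the null set of rays that lie at $x=0$ at an endpoint of one of the countably many blocks used below.

\begin{lemma}\label{block}
Suppose a ray stays in the disc throughout $B$, and $B$ is quiet at its entry action. Then its stability matrix across $B$ has norm at most $C$ with respect to $|\cdot|_k$.
\end{lemma}

\begin{proof}
In case (b), $\rho\le3\e\tau$ in $B$, so $\tau s\le9$ and $k\le11$. In the coordinates $x$, the symmetric part of the Jacobian of the ray vector field has norm at most $C(s+\e)$. Euclidean lengths therefore grow by at most a factor $C$, and the claim follows.

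In case (a), $\rho_0/2\le\rho\le3\rho_0/2$. Hence $\e\tau/\rho\le1$ and $\tau|\dd\omega/\dd\rho|=2\tau s/\rho\le4k/\rho_0$. Let a dot denote $\dd/\dd t$, where $t=(r-r_0)/\tau$, and set
\[
y=\vt-\omega_0r,\qquad b=\frac{ka}{\rho_0},\qquad
X=\frac{k(\rho-\rho_0)}{\rho_0},\qquad U=X-\frac k{\rho_0}G(y,r).
\]
Quietness means $\int_0^1b^2\dd t+b(1)^2\le49$. Equations (\ref{polar}) and (\ref{bounds}) give $|\dot y|\le4|X|+1$ and
\[
\dot U=\frac{k\tau}{\rho_0}\big[f(\rho,\vt,r)-f(\rho_0,\vt,r)\big]-\frac k{\rho_0}G_y\dot y .
\]
Since $|X|\le|U|+b$,
\[
|\dot U|\le|X|+b|\dot y|\le C(1+b)^2(1+|U|).
\]
As $U(0)=0$, Gronwall's inequality yields $|U|\le C$. Thus $|X|+|\dot y|\le C(1+b)$.

For the tangent vector set
\[
\xi=\delta\vt,\qquad Y=\frac{k\,\delta\rho}{\rho_0},\qquad
\eta=Y-\frac k{\rho_0}G_y(y,r)\,\xi .
\]
The variational equations become
\begin{align*}
\dot\xi&=\frac{\tau\rho_0}{k}\Big(\frac{\dd\omega}{\dd\rho}+\gamma_\rho\Big)Y+\tau\gamma_\vt\xi,\\
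\dot\eta&=\tau f_\rho Y+\frac{k\tau}{\rho_0}\big[f_\vt(\rho,\vt,r)-f_\vt(\rho_0,\vt,r)\big]\xi
-\frac k{\rho_0}\big(G_{yy}\dot y\,\xi+G_y\dot\xi\big).
\end{align*}
Hence $|\dot\xi|\le C(|Y|+|\xi|)$ and $|\dot\eta|\le|Y|+|X||\xi|+b|\dot y||\xi|+b|\dot\xi|$. Using $|Y|\le|\eta|+b|\xi|$ we obtain
\[
|\dot\xi|+|\dot\eta|\le C(1+b)^2(|\xi|+|\eta|).
\]
So $|\xi|+|\eta|$ grows by at most a factor $C$. At $t=0$ we have $\eta=Y$, and at $t=1$ we have $|Y|\le|\eta|+7|\xi|$. Since $|v|_k$ is within a factor $2$ of $\rho_0(|\xi|+|Y|)$, the lemma follows.
\end{proof}

If $B$ is loud at $I=\rho^2$, then
\begin{equation}
\tau sA>\rho\qquad\text{or}\qquad
\big(L\e^2\tau^3>1\ \text{ and }\ s<3L\e\tau\big).
\label{alt}
\end{equation}
Indeed, if $\rho<2\e\tau$ the second alternative holds, because $s\le L\rho$. If $\rho\ge2\e\tau$, then
\[
7<kA/\rho\le1+\tau sA/\rho+3L\e\tau^2A .
\]
The last term is less than $5$ when $L\e^2\tau^3\le1$, and is at most $\tau sA/\rho$ when $s\ge3L\e\tau$. In either case $\tau sA>\rho$.

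Neither alternative in (\ref{alt}) is possible when $2L\e\tau^2\le1$. All sufficiently short blocks are therefore quiet at every action.

\subsection{Stretching over long ranges}

Let $R$ be a finite multiple of $\tau_0\le1/\e$. Cut $[0,R]$ into blocks of length $\tau_0$ and bisect them repeatedly. This gives $R/\tau$ blocks of each length $\tau=2^{-j}\tau_0$. Let $N(x)$ be the number of these blocks that are loud at the action with which the ray from $x$ enters them.

\begin{lemma}\label{tree}
For almost every $x\in\mathcal T_R(\mathcal J)$,
\begin{equation}
\nu_R\le\frac{\ln(1+5L\tau_0)}R+\frac C{\tau_0}+\frac{CN}R .
\label{treeeq}
\end{equation}
Moreover,
\begin{equation}
\int_{\mathcal T_R(\mathcal J)}N\,\dd\mu\le\sum_B\big|\{I\in\mathcal J:\ B\text{ is loud at }I\}\big| .
\label{liou}
\end{equation}
\end{lemma}

\begin{proof}
Fix a ray and evaluate $k$ for each block at the entry action. Compare a block of length $\tau$ with one of its halves, or with the next block of the same length. The entry radii differ by at most $\e\tau$. So the last terms of the two values of $k$ are within an absolute factor of each other, and they bound the change in $\tau s$ due to the change of radius. The two values of $k$, and the two norms, are thus within an absolute factor.

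Let $q(B)$ be the logarithm of the norm of the stability matrix across $B$, in the norm belonging to $B$. There is an absolute $C_1$ such that $q(B)\le C_1$ if $B$ is quiet, and
\[
q(B)\le q(B')+q(B'')+C_1
\]
for the halves $B',B''$ of any block. Induction from the short blocks, which are all quiet, gives $q(B)\le C_1(1+2N_B)$. Here $N_B$ counts the loud blocks contained in $B$, itself included. Multiply over the blocks of length $\tau_0$. The return to the Euclidean norm costs at most a factor $Ck\le C(1+5L\tau_0)$. This proves (\ref{treeeq}).

Equation (\ref{liou}) holds because the flow from range $0$ to the start of each block preserves $\mu$.
\end{proof}

The right side of (\ref{liou}) makes no reference to the perturbed rays. It can be estimated from the environment alone.

\subsection{Counting loud blocks}

For $B=[r_0,r_0+\tau]$ put $\bar E_B=E_B+\tau^{-1}\int_BE_{[r_0,r]}\,\dd r$. Expand $G$ in a Fourier series in $y$. The Cauchy--Schwarz inequality in $m$ and the Sobolev inequality $\max|u|\le C\|u\|$ give $a(r)^2\le CE_{[r_0,r]}(\omega(I))$. Therefore
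\[
A^2\le C\bar E_B(\omega(I)).
\]
By (\ref{bounds}), $\sum m^6\|f_m(\cdot,r)\|^2\le2\e^2$ for every $r$. Plancherel's theorem then gives
\begin{equation}
\int E_D\,\dd\Omega\le4\pi\e^2|D|,\qquad
\int\bar E_B\,\dd\Omega\le8\pi\e^2\tau,\qquad
\int S_R\,\dd\Omega\le4\pi\e^2 .
\label{planch}
\end{equation}
Let $\omega$ be monotone on a closed interval $J$, and put $s_J=\max_Js$. Since $s^2/I=s|\omega'|$, Chebyshev's inequality yields
\begin{equation}
\big|\{I\in J:\ \tau sA>\rho\}\big|\le\tau^2\int_JsA^2|\omega'|\,\dd I
\le C\tau^2s_J\int_{\omega(J)}\bar E_B\,\dd\Omega .
\label{cheb}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tail}]
We may assume $\lambda^3\ge L\e^2$, since otherwise (\ref{taileq}) is trivial. For finite $R$ take $\tau_0=R/\lceil\lambda R\rceil$, which lies between $1/(2\lambda)$ and $1/\lambda$. The second alternative in (\ref{alt}) never occurs. Applying (\ref{cheb}) to the $n$ branches of $\omega$, and using (\ref{liou}) and (\ref{planch}),
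\[
\int_{\mathcal T_R}N\,\dd\mu\le\sum_\tau\frac R\tau\,CnL\e^2\tau^3\le\frac{CnL\e^2R}{\lambda^2}.
\]
By (\ref{treeeq}), $\nu_R\le C\lambda$ unless $N>\lambda R$. Markov's inequality gives (\ref{taileq}), and Fatou's lemma extends it to $R=\infty$. Integration over $\lambda\ge\e+(nL\e^2)^{1/3}$ gives the bound on the mean.
\end{proof}

\subsection{Dependence on the stability parameter}

To find the dependence on $\alpha$, we must know that blocks of different lengths see the same distribution of power over frequency. Fix $0\le\phi\in C_c^\infty$, let $\hat\phi(t)=\int\phi\,\mathrm e^{\mathrm i\Omega t}\dd\Omega$, and let $D,D'$ be adjacent intervals. By (\ref{E}),
\[
\Big|\int\phi\,(E_{D\cup D'}-E_D-E_{D'})\,\dd\Omega\Big|
\le2\sum_mm^6\int_D\!\int_{D'}|\hat\phi(m(r-r'))|\,\|f_m(\cdot,r)\|\,\|f_m(\cdot,r')\|\,\dd r'\dd r .
\]
We have $|\hat\phi(mt)|=O((1+|t|)^{-3})$ uniformly in $m\ne0$. By the Cauchy--Schwarz inequality in $m$, the right side is $O(\e^2)$, whatever the lengths of $D$ and $D'$. Apply this first within each block, using $E\ge0$, and then to join the blocks of length $\tau$ one by one. The result is
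\begin{equation}
\frac1R\sum_{|B|=\tau}\int\phi\,\bar E_B\,\dd\Omega\le2\int\phi\,S_R\,\dd\Omega+O(\e^2/\tau).
\label{consist}
\end{equation}

Partition $\mathcal J$ into finitely many closed intervals $J$ on which $\omega$ is monotone. Fix $\phi_J\in C_c^\infty$ with $0\le\phi_J\le1$ and $\phi_J=1$ on $\omega(J)$, and put $e_J=\int\phi_JS_R\,\dd\Omega$. We claim that
\begin{equation}
\bar\nu_R(\mathcal J)\le C\sum_J\big(|J|^2s_Je_J\big)^{1/3}+o(\e^{2/3}),
\label{master}
\end{equation}
uniformly in $g$ and in all finite $R$ at or beyond a given long range.

Fix $\delta>0$ and take $\tau_0=R/\lceil\delta\e^{2/3}R\rceil$, so that $\tau_0\sim\e^{-2/3}/\delta$. The first two terms of (\ref{treeeq}) are at most $C\delta\e^{2/3}+o(\e^{2/3})$. It remains to estimate $R^{-1}$ times the sum in (\ref{liou}).

The second alternative in (\ref{alt}) contributes at most
\[
2(L\e^2)^{1/3}\,\big|\{I:\ s<3L\e\tau_0\}\big|=o(\e^{2/3}),
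\]
because $\e\tau_0\to0$ and $s$ has finitely many zeros.

For the first alternative, fix $J$ and a length $T\le\tau_0$. For blocks longer than $T$, bound the measure by $|J|$. For the others use (\ref{cheb}) and (\ref{consist}). The sums over $\tau$ are geometric, and the total is at most
\[
\frac{2|J|}T+Cs_Je_JT^2+O(\e^2\tau_0).
\]
With $T=\min\{\tau_0,(|J|/(s_Je_J))^{1/3}\}$ this is at most
\[
C(|J|^2s_Je_J)^{1/3}+2|J|/\tau_0+O(\e^{4/3}).
\]
Summing over $J$ proves (\ref{master}), since $\delta$ is arbitrary. By uniformity and Fatou's lemma, the two consequences below hold for $R=\infty$ as well.

\begin{proof}[Proof of the upper bound in Theorem \ref{worst}]
Choose the supports of the $\phi_J$ so close to $\omega(J)$ that $\sum\phi_J\le2n$. Then $\sum e_J\le8\pi n\e^2$ by (\ref{planch}). H\"older's inequality gives
\[
\sum_J(|J|^2s_Je_J)^{1/3}\le\Big(\sum_J|J|s_J^{1/2}\Big)^{2/3}(8\pi n\e^2)^{1/3}.
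\]
Let $\e\to0$ in (\ref{master}) and then refine the partition. The Riemann sum tends to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Let $\e\to0$ in (\ref{master}), and then let $\phi_J$ decrease to the indicator of $\omega(J)$. The left side of (\ref{speceq}) is then at most $C\int_{\mathcal J}F^{1/3}\dd I$, where $F=s_J\,\sigma(\omega(J))/|J|$ on $J$. As the mesh tends to zero, Lebesgue's theorem on the differentiation of measures gives
\[
F\to s|\omega'|S(\omega)=\alpha^2\omega^2S(\omega)/I
\]
almost everywhere. Also $\int F\,\dd I\le2nL\,\sigma(\mathbb R)<\infty$, so the functions $F^{1/3}$ are uniformly integrable and their integrals converge.
\end{proof}

\section{The most unstable environments}\label{lower}

\subsection{Random pulses}

Fix a length $\ell$ and an annulus $\mathcal A=\{I_a\le I\le I_b\}$ with $0<I_a<I_b<1$. A \emph{pulse} is a smooth random perturbation $g=\e g_1+O(\e^2)$, supported in $0<r<\ell$, with three properties:
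\begin{enumerate}
\item[(i)] The derivatives of $g_1$ have deterministic bounds, and the remainder has size $O(\e^2)$ with a deterministic constant.
\item[(ii)] $g_1$ and $-g_1$ have the same distribution.
\item[(iii)] The ray map from $r=0$ to $r=\ell$ carries $\mathcal A$ exactly onto itself.
\end{enumerate}
Place independent copies of the pulse end to end. For small $\e$, rays launched in $\mathcal A$ stay within $O(\e)$ of it and are trapped forever. Define
\begin{equation}
W(I,\vt)=\int_0^\ell g_1(I,\vt+\omega r,r)\,\dd r,\qquad
V(I,\vt)=\ell^{-1}\,\mathbb E\,W_{\vt\vt}^2,
\label{W}
\end{equation}
and let $\bar V(I)$ be the average of $V$ over $\vt$.

\begin{lemma}\label{pulse}
For every long range $R$,
\[
\liminf_{\e\to0}\e^{-2/3}\,\mathbb E\int_{\mathcal A}\nu_R\,\dd\mu\ge
C^{-1}\int_{I_a}^{I_b}(\omega'^2\bar V)^{1/3}\dd I .
\]
Almost surely, $\lim_{R\to\infty}\nu_R$ exists for almost every ray in $\mathcal A$.
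\end{lemma}

This is a counterpart for pulses of the white-noise law of Refs.~\cite{PW,BG}, without the sharp constant. It is proved in the appendix. Since some realization does at least as well as the expectation, it remains to design the pulses.

\subsection{Hamiltonian perturbations}

\begin{proof}[Proof of the lower bound in Theorem \ref{worst}]
Let $\varrho$ be a continuous probability density whose support is compact and contains neither $\omega(0)$ nor $\omega(1)$. Fix $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$ and $\int\beta^2\ge1/2$. Put
\[
g_0=\sqrt I\,\beta(r/\ell)\cos(\vt-\Omega r-\varphi),
\]
where $\Omega$ has density $\varrho$ and $\varphi$ is an independent uniform phase. This function is linear in $x$ and has size at most $1$.

Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ near $\omega^{-1}(\operatorname{supp}\varrho)$. Then $\e\chi(I)g_0$ is a pulse for any annulus whose interior contains the support of $\chi$. From (\ref{W}),
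\begin{equation}
\bar V=\frac{\chi^2I}2\int\ell\,\big|\hat\beta(\ell(\omega-\Omega))\big|^2\varrho(\Omega)\,\dd\Omega
\;\longrightarrow\;\pi I\varrho(\omega)\int\beta^2
\label{Vlim}
\end{equation}
uniformly as $\ell\to\infty$.

The derivatives of $\chi$ may make this pulse much larger than $\e$. We remove them without changing the ray map across the pulse. Let
\[
Z=\frac{1-\chi(I)}{\omega(I)-\Omega}\,\sqrt I\,\beta(r/\ell)\sin(\vt-\Omega r-\varphi),
\]
which is smooth in $x$ on a neighborhood of the disc. Let $\Phi_r$ be the time-$\e$ map of the Hamiltonian $Z(\cdot,r)$. It is the identity near $r=0$ and $r=\ell$. If $x(r)$ is a ray of $H+\e\chi g_0$, then $\Phi_r(x(r))$ is a ray of the Hamiltonian
\[
H+\e(\chi g_0+Z_r+\omega Z_\vt)+O(\e^2)=H+\e g_0+O(\e/\ell)+O(\e^2).
\]
The errors are measured in size. The constant in $O(\e/\ell)$ does not depend on $\ell$, because that term arises only from differentiating $\beta(r/\ell)$. For $\ell$ large and then $\e$ small, the new perturbation has size at most $2\e$. Its stability matrices agree with the old ones at multiples of $\ell$. Lemma~\ref{pulse} and (\ref{Vlim}) therefore give
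\begin{equation}
\liminf_{\e\to0}\e^{-2/3}M_R(\e)\ge C^{-1}\int_0^1\big[I\omega'^2\varrho(\omega)\big]^{1/3}\dd I .
\label{anyq}
\end{equation}

Any probability density is an almost-everywhere limit of densities of the kind just used. Preimages of null sets under $\omega$ are null, so Fatou's lemma extends (\ref{anyq}) to all densities. Take for $\varrho$ the density of the image under $\omega$ of the probability measure $s^{1/2}\dd I/\Lambda$. Then $\varrho(\omega)\ge s^{1/2}/(\Lambda|\omega'|)$, so $I\omega'^2\varrho(\omega)\ge s^{3/2}/\Lambda$. The integral in (\ref{anyq}) is thus at least $\Lambda^{2/3}$.
\end{proof}

\subsection{Sound speed perturbations}

A sound speed perturbation cannot be cut off in action, since any depth visited by one ray is also visited by all steeper rays. We obtain property (iii) instead by prescribing an invariant curve and deriving the sound speed from it.

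\begin{proof}[Proof of Theorem \ref{phys}]
Fix $\ell>0$ and $0<I_a<I_*<I_b<1$. Let $\kappa<\kappa_*$ be the horizontal slownesses $(c_0^{-2}-p^2)^{1/2}$ on the tori $I_b$ and $I_*$. The torus $I_b$ is $p=\pm P(z)$, where $P=(c_0^{-2}-\kappa^2)^{1/2}$. Let $z_*(r)$ be the unperturbed ray of action $I_*$ with an upper turning point at $r=\ell/2$. Choose an interval $[z_1,z_2]$ around $z_*(\ell/2)$ that lies strictly between the upper turning points of the tori $I_a$ and $I_b$. Put
\[
\psi(z,r)=\tfrac12[z-z_*(r)]^2\zeta(z,r),
\]
where $\zeta\ge0$ is smooth, positive at $(z_*(\ell/2),\ell/2)$, and supported in a small neighborhood of that point inside $(z_1,z_2)\times(0,\ell)$.

Between the turning points of the torus $I_b$ let $w=\int^zP\,\dd z+\e P\psi_z$. For small $\e$ we have $w_z>0$ on $[z_1,z_2]$. Solve the transport equation
\[
w_zu_z+w_ru_r=0,\qquad u(z_1,r)=\kappa r,
\]
on this interval, and extend $u$ independently of $z$ above and below it. The solution is smooth in $(z,r,\e)$. It equals $\kappa r$ for $z\le z_1$ and for $r$ near $0$ or $\ell$, and $u=\kappa r-\e\kappa\psi_r+O(\e^2)$. Define the sound speed by
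\begin{equation}
c^{-2}=c_0^{-2}+\big(|\nabla u|^2-\kappa^2\big)+\big(|\nabla w|^2-P^2\big).
\label{cdef}
\end{equation}
The last bracket vanishes off the support of $\psi$ and is extended by zero.

We check (iii). The torus $I_a$ lies below $z_1$, where $c=c_0$, so it is invariant. Between the turning points of the torus $I_b$, Eq.~(\ref{cdef}) and $\nabla u\cdot\nabla w=0$ give
\[
|\nabla(u\pm w)|^2=c^{-2},\qquad (u\pm w)_r>0 .
\]
Thus $u\pm w$ solve the Hamilton--Jacobi equation for $h$, and the graphs $p=u_z\pm w_z$ are carried by rays. Outside $[z_1,z_2]$ these graphs lie on the curve $p^2=c_0^{-2}-\kappa^2$, which joins them smoothly at the turning points. There $c^{-2}-c_0^{-2}$ depends on $r$ only, so the ray equations conserve $p^2-c_0^{-2}$. The whole closed curve is therefore carried by rays. At $r=0$ and $r=\ell$ it coincides with the torus $I_b$, which proves (iii).

Replacing $\e$ by $\pm\e$ with equal probabilities now gives a pulse. To first order,
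\[
c^{-2}-c_0^{-2}=\pm2\e\big[P(P\psi_z)_z-\kappa^2\psi_{rr}\big]+O(\e^2).
\]
On the ray $z_*(r)$ we have $z_*'^2=(c_0^{-2}-\kappa_*^2)/\kappa_*^2$, and the square bracket equals
\[
(P^2-\kappa^2z_*'^2)\,\zeta=c_0^{-2}(1-\kappa^2/\kappa_*^2)\,\zeta .
\]
On the torus $I_*$, $g_1$ is a nonzero constant multiple of the bracket, so $W\ne0$ for this ray. The ray half a cycle out of phase with it misses the support of $\psi$, and there $W=0$. Hence $W(I_*,\cdot)$ is not constant, and $\bar V>0$ near $I_*$.

By Lemma~\ref{pulse}, for each small $\e$ there is a sequence of signs for which $\lim\nu_R$ exists almost everywhere in $\mathcal A$ and $\int_{\mathcal A}\e^{-2/3}\nu_\infty\,\dd\mu$ exceeds a fixed positive constant. By Theorem~\ref{tail}, $\int_{\mathcal A}(\e^{-2/3}\nu_\infty)^2\dd\mu$ is bounded. The Cauchy--Schwarz inequality then shows that $\e^{-2/3}\nu_\infty$ exceeds a fixed positive constant on a set of measure bounded below. The perturbation has size $O(\e)$, and rescaling $\e$ by a constant completes the proof.
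\end{proof}

\section{Summary and discussion}\label{disc}

The greatest mean instability that weak range dependence can produce in a sound channel is determined, up to constants, by the single number $\Lambda=\int|\alpha\omega|^{1/2}\dd I$. This gives a precise sense in which the conclusion of Beron-Vera and Brown \cite{BVB} holds. They also argued, by multiplying the number of resonances by their width, that the amount of chaos in a band should scale like $|\omega'|^{1/2}$. The same power appears in $\Lambda$, here without any decomposition into resonances.

Compared with the stochastic theory \cite{PW,BG,LK,Bax26,LLZ}, the results show that the two-thirds law is a ceiling for all perturbations. An individual ray can exceed it: the hyperbolic periodic ray of a resonance has an exponent of order $\e^{1/2}$. By Theorem~\ref{tail}, however, rays that unstable form a fraction $O(\e^{1/2})$ in any environment. Since the lower bound is attained by independent pulses, no arrangement of phases outperforms a suitable random medium by more than a constant factor.

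The results have limits. The absolute constants have not been evaluated. Size is measured with five derivatives, so the bounds lose force for internal wave fields with very fine vertical structure. For perturbations of the sound speed alone, the lower bound has a constant that depends on the channel. No lower bound is claimed for an arbitrary given environment, nor that the exponents increase with $|\alpha|$ when the perturbation is held fixed. Equation (\ref{speceq}) shows that the position of $\omega(I)$ within the spectrum also matters. Rough surface scattering has not been treated.

\section*{Appendix: Stretching by random pulses}

We prove Lemma~\ref{pulse}. The rescaling of the tangent vector is that of Pinsky and Wihstutz \cite{PW}, and its dependence on the action follows Baxendale and Goukasian \cite{BG}.

\emph{A test function.} Let $\mathcal L=\eta\partial_\xi+\frac12\xi^2\partial_\eta^2$ and $d=4^{-1/3}$. Put
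\[
\Pi=(\eta+d\xi)^2+d^2\xi^2,\qquad \Gamma=\eta(\eta+2d\xi)=\Pi-2d^2\xi^2 .
\]
Direct differentiation gives
\[
\mathcal L\big(\tfrac12\ln\Pi\big)=\frac{d\,\Gamma}\Pi-\frac{\xi^2\Gamma}{2\Pi^2}=\frac{d\,\Gamma^2}{\Pi^2}.
\]
This depends only on the direction of $v=(\xi,\eta)$, and it is positive except at the slopes $\eta/\xi=0$ and $-2d$. Choose $\upsilon\in C_c^\infty(\mathbb R)$ with $\upsilon'=0$ and $\upsilon''>0$ at these two slopes. Then $\mathcal L[\upsilon(\eta/\xi)]=\frac12\upsilon''-(\eta/\xi)^2\upsilon'$ is positive near both. The set of directions is compact. So adding a small positive multiple of $\upsilon(\eta/\xi)$ to $\frac12\ln\Pi$ gives a smooth function $\Psi$ on $v\ne0$ such that $\Psi-\ln|v|$ is homogeneous of degree zero and
\begin{equation}
\mathcal L\Psi\ge C^{-1}.
\label{sub}
\end{equation}

\emph{Dependence on the action.} Fix $0<\delta<1$ and put
\[
\omega_\delta=(\omega'^2+\delta^2)^{1/2},\qquad
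t=\Big(\frac{\omega_\delta}{\bar V+\delta}\Big)^{1/3},\qquad
\lambda_\delta=\frac{\omega_\delta}t=(\bar V+\delta)t^2\ge(\omega'^2\bar V)^{1/3}.
\]
Let $\theta(I)\in[0,1]$ be smooth, equal to $1$ where $\omega'\ge\delta$ and to $0$ where $\omega'\le-\delta$. Define
\[
\Theta(I,v)=\theta\,\Psi(\xi,t\eta)+(1-\theta)\,\Psi(\xi,-t\eta).
\]
In the variables $(\xi,\pm t\eta)$, the operator $\omega'\eta\partial_\xi+\frac12\bar V\xi^2\partial_\eta^2$ is $\mathcal L$ with its two terms multiplied by $\pm\omega'/t$ and $\bar Vt^2$. Each term of $\mathcal L\Psi$ is bounded. Where $\pm\omega'\ge\delta$, the two multipliers differ from $\lambda_\delta$ by at most $\delta/t=O(\delta^{2/3})$ and $\delta t^2=O(\delta^{1/3})$. Where $|\omega'|<\delta$, both are at most $\lambda_\delta=O(\delta^{2/3})$ in modulus. Hence, by (\ref{sub}),
\begin{equation}
\big(\omega'\eta\partial_\xi+\tfrac12\bar V\xi^2\partial_\eta^2\big)\Theta\ge C^{-1}(\omega'^2\bar V)^{1/3}-O(\delta^{1/3})
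\label{gen}
\end{equation}
on all of $\mathcal A$. The last constant depends only on $\max|\omega'|$ and $\max\bar V$.

\emph{Grouping.} Regard $m$ consecutive pulses as one pulse. By independence and (ii), $V$ is replaced by
\[
m^{-1}\sum_{j=0}^{m-1}V(I,\vt+j\ell\omega),
\]
while $\bar V$ and $\Theta$ are unchanged. For almost every $I$ the number $\ell\omega/2\pi$ is irrational, so these averages tend to $\bar V$ in $L^1(\mathcal A)$. We may therefore assume that
\begin{equation}
\sup|\xi^2\partial_\eta^2\Theta|\int_{\mathcal A}|V-\bar V|\,\dd\mu\le\delta .
\label{group}
\end{equation}

\emph{One pulse.} First-order perturbation theory gives the ray map
\[
I\mapsto I-\e W_\vt+O(\e^2),\qquad \vt\mapsto\vt+\ell\omega+O(\e),
\]
with the same error bounds for first derivatives. Put $v=(\xi,\eta)=(\delta\vt,\e^{-2/3}\delta I)$, where $(\delta\vt,\delta I)$ is the tangent vector. For $|v|=1$,
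\[
\xi\mapsto\xi+\e^{2/3}\ell\omega'\eta+O(\e),\qquad
\eta\mapsto\eta-\e^{1/3}W_{\vt\vt}\,\xi+O(\e).
\]
Expand $\Theta$ to second order and use $\mathbb EW_{\vt\vt}=0$. The expected increment of $\Theta$ across a pulse is
\[
\e^{2/3}\ell\,\big(\omega'\eta\partial_\xi+\tfrac12V\xi^2\partial_\eta^2\big)\Theta+O(\e).
\]
By homogeneity this holds uniformly for all $v\neq0$ and all points of $\mathcal A$.

\emph{Many pulses.} Each pulse is independent of the point and the tangent vector that enter it. By (iii), the entering point is distributed according to $\mu$ on $\mathcal A$. By (\ref{gen}) and (\ref{group}), each pulse therefore increases $\mathbb E\int_{\mathcal A}\Theta\,\dd\mu$ by at least
\[
\e^{2/3}\ell\Big[C^{-1}\int_{I_a}^{I_b}(\omega'^2\bar V)^{1/3}\dd I-O(\delta^{1/3})\Big]-O(\e).
\]
The function $\Theta$ differs from the logarithm of the Euclidean length of the tangent vector by $O(\ln(1/\e))$, and an incomplete pulse changes that logarithm by $O(1)$. Sum over the pulses in $[0,R]$ and divide by $\e^{2/3}R$. Letting $\e\to0$ and then $\delta\to0$ proves the inequality for finite long ranges.

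Finally, shifting the pulse sequence while advancing the ray by one pulse preserves the product of the pulse distribution and $\mu|_{\mathcal A}$. Over this transformation $\ln\|\Q(j\ell)\|$ is nonnegative, subadditive in $j$, and bounded by a constant times $j$. By Kingman's subadditive ergodic theorem \cite{Kingman}, $\nu_R$ converges almost everywhere. Bounded convergence allows $R\to\infty$ to be taken at fixed $\e$ in the preceding estimate, which proves the case $R=\infty$. \qed

\end{document}
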